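\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\e}{\epsilon}
\newcommand{\sg}{\sigma}

\title{A Short Proof of a Constant-Factor Approximation\\ for Ordered $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em ordered $k$-median} problem asks for $k$ centers in a metric space that minimize a
weighted sum of the clients' distances to the centers, where the weight of a distance depends
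on its rank and larger distances get larger weights. Chakrabarty and Swamy obtained an
$(18+\e)$-approximation algorithm using the primal-dual method, Lagrangian relaxation and
bipoint rounding. We give a short, self-contained proof of their theorem that uses none of
these. It yields a deterministic $(8+\e)$-approximation in time polynomial in the input size
and $1/\e$, and an $8$-approximation for $\{0,1\}$-weights. The main observation is that the
classical $k$-median rounding of Charikar, Guha, Tardos and Shmoys works for every convex
increasing function of the distance, at the price of a constant rescaling of the distances.
\end{abstract}

\section{Introduction}
An instance of {\em ordered $k$-median} consists of a metric space $(\D,\{c_{ij}\})$ on $n$
points, called clients, an integer $1\leq k\leq n$, and weights $w_1\geq\dots\geq w_n\geq 0$.
If a set $F\subseteq\D$ of centers is opened, client $j$ pays $c(j,F):=\min_{i\in F}c_{ij}$.
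Let $\vec c(F)$ be the vector of these payments. The task is to open $k$ centers so as to
minimize $\cost\bigl(w;\vec c(F)\bigr)$, where
$$
\cost(w;v):=\sum_{\ell=1}^n w_\ell\, v^{\downarrow}_\ell
$$
and $v^{\downarrow}$ lists the entries of $v$ from largest to smallest. Extra centers never
hurt, so it is enough to open at most $k$. We fix an optimal solution, write $\opt$ for its
cost, and write $o=(o_1\geq\dots\geq o_n)$ for its sorted vector of payments.

Let $\Top_\ell(v)$ be the sum of the $\ell$ largest entries of $v$. Minimizing $\Top_\ell$ is
the case of $\{0,1\}$-weights, known as the {\em $\ell$-centrum problem}~\cite{Tamir01}. It is
$k$-center when $\ell=1$ and $k$-median when $\ell=n$. Every ordered objective is a nonnegative
combination of these: with $w_{n+1}:=0$ and $\delta_\ell:=w_\ell-w_{\ell+1}\geq 0$,
\begin{equation}\label{decomp}
\cost(w;v)=\sum_{\ell=1}^n\delta_\ell\Top_\ell(v).
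\end{equation}

Aouad and Segev~\cite{AouadS19} gave an $O(\log n)$-approximation for ordered $k$-median. The
first constant factors were $38+\e$, by Byrka, Sornat and Spoerhase~\cite{ByrkaSS18}, and
$18+\e$, by Chakrabarty and Swamy~\cite{ChakrabartyS18}, whose algorithm takes time
$\poly\bigl((n/\e)^{1/\e}\bigr)$. The latter authors subsequently reached
$5+\e$~\cite{ChakrabartyS19}, the best ratio that we know of.

We prove the theorem of~\cite{ChakrabartyS18} with ratio $8+\e$ and a running time polynomial
in $1/\e$ (Theorem~\ref{main}). The ratio does not match that of~\cite{ChakrabartyS19}; our aim
is a short proof. Section~\ref{unit} proves a rounding theorem and applies it to
$\{0,1\}$-weights. Section~\ref{gen} applies the same theorem to general weights. We use no
outside results except that linear programs and minimum spanning trees can be computed in
polynomial time.

\subsection{Relationship with earlier proofs}
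Like the algorithms above, ours guesses a function $h$ for which the sum of $h(c(j,F))$ over
the clients is a proxy for the ordered objective. The difficulty is that the costs $h(c_{ij})$
are far from metric. Byrka et al.~\cite{ByrkaSS18} handle this by reanalyzing the clustering,
bundling, matching and dependent-sampling phases of Charikar and Li~\cite{CharikarL12}. The
algorithm of~\cite{ChakrabartyS18} runs the Jain--Vazirani dual ascent~\cite{JainV01}, searches
for a Lagrange multiplier, and rounds the resulting bipoint solution with an auxiliary LP. The
$(5+\e)$-approximation of~\cite{ChakrabartyS19} is also primal-dual, and uses in addition the
continuity of the dual solution in the multiplier.

Our ingredients are known. The formula for $\Top_\ell$ in Claim~\ref{thresh} appears in
Ogryczak and Tamir~\cite{OgryczakT03}. Its use as a proxy cost, with thresholds guessed at
geometrically spaced ranks, is from~\cite{ChakrabartyS19}, and the enumeration of monotone
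sequences goes back to~\cite{AouadS19}. The rounding is that of Charikar, Guha, Tardos and
Shmoys~\cite{CharikarGTS02}, which builds on the filtering of Lin and Vitter~\cite{LinV92}. The
closest uses of it that we know are by Alamdari and Shmoys~\cite{AlamdariS17}, for the
$k$-center and $k$-median objectives together, and by Chakrabarty and
Negahbani~\cite{ChakrabartyN21}, for the costs $c_{ij}^p$.

What we add is that this rounding works for an arbitrary convex $h$, with a loss of exactly the
kind that the proxy can absorb. Our analysis also replaces the intermediate fractional and
half-integral solutions of~\cite{CharikarGTS02} by one averaging argument
(Lemma~\ref{cheap}). Finally, the resulting bound has enough slack for the thresholds to be
guessed on a grid of fixed ratio, which removes $1/\e$ from the exponent of the running time.

\section{The case of \boldmath $\{0,1\}$-weights}\label{unit}
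A threshold turns $\Top_\ell$ into a sum over clients. Write $s^+:=\max\{s,0\}$.

\begin{claim}\label{thresh}
For all $v\in\R_+^n$ and $t\geq 0$, we have $\Top_\ell(v)\leq\ell t+\sum_j(v_j-t)^+$, with
equality if $t=v^{\downarrow}_\ell$.
\end{claim}

\begin{proof}
Add up $v_j\leq t+(v_j-t)^+$ over the $\ell$ largest entries. If $t=v^{\downarrow}_\ell$, these
inequalities are tight, and all other entries have $(v_j-t)^+=0$.
\end{proof}

This suggests charging $h(d)=(d-t)^+$ for a distance $d$. More generally, call
$h:\R_+\to\R_+$ a {\em proxy} if it is convex and non-decreasing and $h(0)=0$. (Our proxies
will be explicit piecewise-linear functions.) Consider the usual $k$-median LP with costs
$h(c_{ij})$, where $i$ and $j$ range over $\D$:
\begin{equation}\tag{P$_h$}\label{lp}
\begin{aligned}
\min\quad & \sum_{i,j}h(c_{ij})\,x_{ij}\\
\text{s.t.}\quad & \sum_i x_{ij}=1\quad\forall j,\qquad
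0\leq x_{ij}\leq y_i\quad\forall i,j,\qquad \sum_i y_i\leq k.
\end{aligned}
\end{equation}
Let $\OPT_h$ be its optimal value. The optimal ordered $k$-median solution is an integral
feasible point, so $\OPT_h\leq\sum_j h(o_j)$.

\begin{theorem}\label{round}
Given a proxy $h$, one can find in polynomial time a set $F$ of at most $k$ centers with
$$
\sum_j h\bigl(c(j,F)/4\bigr)\ \leq\ 2\,\OPT_h\ \leq\ 2\sum_j h(o_j).
$$
\end{theorem}

The factor $4$ inside $h$ is harmless because $\Top_\ell$ is homogeneous. For the
$\ell$-centrum problem, try every distance as $t$, apply the theorem to $h(d)=(d-t)^+$, and keep
the best solution. For $t=o_\ell$, Claim~\ref{thresh} gives
$$
\Top_\ell\bigl(\vec c(F)\bigr)=4\Top_\ell\bigl(\vec c(F)/4\bigr)
\leq 4\ell t+8\sum_j(o_j-t)^+\leq 8\Top_\ell(o),
$$
so this is an $8$-approximation.

\subsection{Proof of Theorem~\ref{round}}
Let $(x,y)$ be an optimal solution to \eqref{lp}, and let $L_j:=\sum_i h(c_{ij})x_{ij}$, so that
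$\sum_j L_j=\OPT_h$. We choose a set $A$ of well-separated representatives, and then close the
surplus ones.

\begin{enumerate}[label=R\arabic*., topsep=0.5ex, itemsep=0.5ex]
\item {\bf Filtering.}\
Start with $A=\emptyset$ and scan the clients in non-decreasing order of $L_j$. If some $a\in A$
has $h(c_{aj}/2)\leq 2L_j$, set $\sg(j):=a$. Otherwise, add $j$ to $A$ and set $\sg(j):=j$.
If $|A|\leq k$ at the end, return $F:=A$.

\item {\bf Closing.}\
Let $m:=|A|-k>0$. For $a\in A$, define
$$
d_a:=c\bigl(a,A\setminus\{a\}\bigr),\qquad p_a:=|\sg^{-1}(a)|\cdot h(d_a/2).
$$
Let $Q$ consist of the $2m$ points of $A$ with the smallest $p_a$. Properly $2$-color a minimum
spanning tree of $(A,c)$, and let $Z$ be the points of $Q$ that have the more frequent color in
$Q$ (breaking a tie arbitrarily). Return $F:=A\setminus Z$.
\end{enumerate}

\noindent{\it Analysis.}\
The rule and the scanning order in step R1 ensure that
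\begin{align}
h(c_{j\sg(j)}/2)&\leq 2L_j\quad\text{and}\quad L_{\sg(j)}\leq L_j
&&\text{for all }j\in\D,\label{near}\\
h(c_{ab}/2)&>2\max\{L_a,L_b\}&&\text{for all distinct }a,b\in A.\label{far}
\end{align}

\begin{lemma}\label{cheap}
In step R2, we have $|A|\geq 2m$, so $Q$ is well defined, and $\sum_{a\in Q}p_a\leq 2\,\OPT_h$.
\end{lemma}

\begin{proof}
For $a\in A$, let $z_a:=L_a/h(d_a/2)$. By \eqref{far}, the denominator is positive and
$0\leq z_a<\frac12$. The balls $B_a:=\{i:c_{ia}<d_a/2\}$ are pairwise disjoint, since a point in
$B_a\cap B_b$ would give $c_{ab}<(d_a+d_b)/2\leq c_{ab}$. As
$L_a\geq h(d_a/2)\sum_{i\notin B_a}x_{ia}$, we have
$$
\sum_{i\in B_a}y_i\ \geq\ \sum_{i\in B_a}x_{ia}\ \geq\ 1-z_a.
$$
Summing over $a$ gives $k\geq|A|-\sum_a z_a$, that is, $\sum_a z_a\geq m$.

Thus the numbers $2z_a$ lie in $[0,1]$ and add up to at least $2m$. In particular,
$|A|\geq 2m$. Among all coefficients with these two properties, the weighted sum of the
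nonnegative numbers $p_a$ is least when the $2m$ smallest get coefficient $1$ and the rest get
$0$. Hence, using \eqref{near} in the last step,
\[
\sum_{a\in Q}p_a\ \leq\ \sum_{a\in A}2z_ap_a\ =\ 2\sum_j L_{\sg(j)}\ \leq\ 2\,\OPT_h.\qedhere
\]
\end{proof}

In step R2 we have $|Z|\geq m$, so $|F|\leq k$. Every $a\in A$ is incident to a tree edge of
length $d_a$. (Otherwise, adding the edge from $a$ to a nearest neighbor and deleting the other
edge at $a$ on the resulting cycle would give a lighter tree.) If $a\in Z$, the other end of this
edge has the opposite color and so lies in $F$. Thus $c(a,F)\leq d_a$ for $a\in Z$, while
$c(a,F)=0$ for $a\in A\setminus Z$. By Lemma~\ref{cheap},
\begin{equation}\label{reps}
\sum_j h\bigl(c(\sg(j),F)/2\bigr)\ \leq\ \sum_{a\in Z}p_a\ \leq\ 2\,\OPT_h.
\end{equation}
If the algorithm stops in step R1, the left side of \eqref{reps} is $0$, so the bound
$2\,\OPT_h$ holds in that case too. Finally, $c(j,F)\leq c_{j\sg(j)}+c(\sg(j),F)$, so
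monotonicity and convexity give
$$
h\bigl(c(j,F)/4\bigr)\ \leq\
\tfrac12\,h\bigl(c_{j\sg(j)}/2\bigr)+\tfrac12\,h\bigl(c(\sg(j),F)/2\bigr).
$$
Summed over $j$, each of the two terms on the right is at most $\OPT_h$, by \eqref{near} and
\eqref{reps} respectively. \qed

\section{The case of general weights}\label{gen}

\begin{theorem}\label{main}
For every $\e\in(0,1]$, ordered $k$-median has a deterministic $(8+\e)$-approximation algorithm
whose running time is polynomial in the input size and $1/\e$.
\end{theorem}

In view of \eqref{decomp}, we use one threshold for each $\ell$. For $t\in\R_+^n$, define the
proxy
$$
h_t(d):=\sum_{\ell=1}^n\delta_\ell\,(d-t_\ell)^+ .
$$
The ideal choice is $t=o$. We cannot enumerate all possibilities for $o$, but a coarse
approximation will do.

\subsection{Enumerating the thresholds}
Let $\rho:=4/3$ and $q:=\lceil\log_\rho(4n/\e)\rceil$. Divide the ranks $\ell\in\{1,\dots,n\}$
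into {\em blocks} according to the value of $\lfloor\log_\rho\ell\rfloor$. Let $\T$ be the set of
non-increasing vectors $t\in\R_+^n$ that are constant on each block and, for some distance
$M=c_{ij}$, have all their entries in the grid
$$
G_M:=\{M,\ M\rho^{-1},\ \dots,\ M\rho^{-q}\}.
$$
If there are $b$ blocks, then each $M$ contributes at most $\binom{b+q}{b}\leq 2^{b+q}$ vectors.
Both $b$ and $q$ are $O(\log(n/\e))$, so $\T$ can be listed in time polynomial in the input size
and $1/\e$.

\begin{lemma}\label{guess}
Some $t\in\T$ satisfies, for every $\ell$,
$$
4\ell t_\ell+8\sum_j(o_j-t_\ell)^+\ \leq\ (8+\e)\Top_\ell(o).
$$
\end{lemma}

\begin{proof}
Take $M=o_1$. Given $\ell$, let $r$ be the first rank in its block, so that
$r\leq\ell\leq\rho r$, and let $t_\ell$ be the least element of $G_M$ that is at least $o_r$.
This defines a vector $t\in\T$. Either $t_\ell=M\rho^{-q}$ or $t_\ell<\rho\,o_r$, so
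$$
o_r\ \leq\ t_\ell\ \leq\ \rho\,o_r+\frac{\e\,o_1}{4n}.
$$
Since $\rho^2\leq 2$, it follows that $4\ell t_\ell\leq 8r\,o_r+\e\,o_1$. By the equality case of
Claim~\ref{thresh},
\begin{align*}
4\ell t_\ell+8\sum_j(o_j-t_\ell)^+
&\leq 8\Bigl(r\,o_r+\sum_j(o_j-o_r)^+\Bigr)+\e\,o_1\\
&=8\Top_r(o)+\e\,o_1\ \leq\ (8+\e)\Top_\ell(o).\qedhere
\end{align*}
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
Apply Theorem~\ref{round} to $h_t$ for every $t\in\T$, and return the cheapest solution found.
Let $F$ be the solution obtained for the vector $t$ of Lemma~\ref{guess}. Then
\begin{align*}
\cost\bigl(w;\vec c(F)\bigr)
&=4\sum_\ell\delta_\ell\Top_\ell\bigl(\vec c(F)/4\bigr)
&&\text{by \eqref{decomp}}\\
&\leq 4\sum_\ell\delta_\ell\,\ell t_\ell+4\sum_j h_t\bigl(c(j,F)/4\bigr)
&&\text{by Claim~\ref{thresh}}\\
&\leq\sum_\ell\delta_\ell\Bigl(4\ell t_\ell+8\sum_j(o_j-t_\ell)^+\Bigr)
&&\text{by Theorem~\ref{round}}\\
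&\leq(8+\e)\sum_\ell\delta_\ell\Top_\ell(o)
&&\text{by Lemma~\ref{guess}.}
\end{align*}
By \eqref{decomp}, the last expression is $(8+\e)\,\opt$. \qed

\end{document}
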